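\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\db{\bar\partial}
\def\ii{\sqrt{-1}\,}
\def\sExt{\mathcal{E}xt}

\begin{document}

\begin{abstract}
We construct stable holomorphic vector bundles of every rank $r\geq 2$
on certain Oeljeklaus--Toma fourfolds which admit no holomorphic
connection, even on a finite cover. This gives a negative answer to a
question of Ornea and Verbitsky. We also show that filtrable bundles
are flat on any Oeljeklaus--Toma manifold without subvarieties of
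codimension two.
\end{abstract}

\title[Non-flat bundles on Oeljeklaus--Toma manifolds]
{Non-flat holomorphic bundles\\ on Oeljeklaus--Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\noindent Oeljeklaus and Toma \cite{OT} associated a compact complex
manifold $X(K,U)$ of dimension $s+t$ to a number field $K$ with
$s\geq 1$ real and $2t\geq 2$ complex embeddings and to a suitable
group $U$ of units of $K$. These \emph{OT manifolds} are non-K\"ahler
solvmanifolds which generalize the Inoue surfaces, and they are known
to carry very few holomorphic objects. They contain no curves
\cite{Vs} and no hypersurfaces \cite{BO}. They have no proper
subvarieties of positive dimension when $t=1$ \cite{OV}, or when every
element of $U-\{1\}$ generates $K$ \cite{OVV}. Moreover, Angella,
Parton and Vuletescu proved in \cite{APV} that all their holomorphic
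line bundles are flat.

In these respects an OT manifold resembles a general complex torus.
Verbitsky showed in \cite{V} that every holomorphic vector bundle on a
general torus of dimension at least three admits a flat connection
compatible with its holomorphic structure, and Ornea and Verbitsky
asked in \cite[Section~1]{OV} whether the same holds on OT manifolds.
On a surface one obtains non-flat bundles from finite sets of points
(see \cite{BL}), so the question concerns dimension at least three.
There we have found an answer in the literature only in rank one. The
purpose of this paper is to show that the answer is negative in every
higher rank.

The examples live on a class of OT fourfolds which we call of
\emph{cubic type}. Ornea, Verbitsky and Vuletescu found an Inoue
surface inside one of these fourfolds \cite[Section~3]{OVV}. We
observe that each of them contains infinitely many disjoint surfaces,
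and that the determinants of their normal bundles extend to a common
flat line bundle on the fourfold. The extension depends on one complex
parameter, and for all but two of its values the obstruction to the
classical construction of Serre vanishes. Thus any finite union of
these surfaces is the zero locus of a section of a rank two bundle.
Since the cotangent bundle splits into line bundles and there are no
hypersurfaces, such a section rules out the existence of a holomorphic
connection.

The bundles so obtained are stable for suitable Gauduchon metrics, and
on most fourfolds of cubic type all their real Chern classes vanish.
Subvarieties of codimension two are essential here: in their absence
we prove that the question has a positive answer for filtrable
bundles, in any dimension. We do not decide whether every
non-filtrable bundle is flat in that case.

The paper is organized in three further sections. In
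Section~\ref{flat-sect} we reduce the Dolbeault complex of a flat line
bundle to a complex of forms with few variables, and deduce a
vanishing result and the flatness of filtrable bundles
(Theorem~\ref{filtrable}). Section~\ref{cubic-sect} describes the
fourfolds of cubic type and their surfaces. The rank two bundles are
constructed in Theorem~\ref{main}. Their stability is studied in
Theorem~\ref{stable}, which leads to the examples of higher rank in
Corollary~\ref{all-ranks}, and their Chern classes in
Proposition~\ref{chern}. We end in Section~\ref{explicit} with two
examples over the field $\Q(\sqrt[6]{2})$.

\section{Flat line bundles on OT manifolds and their
extensions}\label{flat-sect}

\noindent Let $K$ be a number field of degree $d=s+2t$, with
$s,t\geq1$. Denote by $\sigma_1,\ldots,\sigma_s$ its real embeddings,
and choose embeddings $\tau_1,\ldots,\tau_t$, one from each pair of
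complex conjugate ones. A group $U$ of units of the ring of integers
$\cO_K$, all of them positive under every $\sigma_i$, is
\emph{admissible} if $v\mapsto(\log\sigma_i(v))_i$ maps it
isomorphically onto a lattice of $\R^s$. Let $\HH$ be the upper
half-plane. The group $\Gamma=\cO_K\rtimes U$ acts on
$\cD=\HH^s\times\C^t$ by
$$
(a,v)\cdot(w_i,z_j)=\big(\sigma_i(v)w_i+\sigma_i(a),\
\tau_j(v)z_j+\tau_j(a)\big).
$$
This action is free, properly discontinuous and cocompact \cite{OT},
and the OT manifold $X=X(K,U)$ is the quotient $\Gamma\backslash\cD$.
We write $w_i=x_i+\ii y_i$.

A holomorphic vector bundle is called \emph{flat} if it has a flat
connection whose $(0,1)$-part is the Dolbeault operator. Such a
connection is in particular holomorphic. For a character
$\chi\colon\Gamma\to\C^*$ let $L_\chi$ be the flat line bundle whose
local sections are the functions $g$ on $\cD$ with
$g\circ\gamma=\chi(\gamma)g$. By \cite{APV}, every holomorphic line
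bundle on $X$ is isomorphic to some $L_\chi$. We regard characters of
$U$ as characters of $\Gamma$. Then the coordinate vector fields give
\begin{equation}\label{split}
TX=L_{\sigma_1}\oplus\cdots\oplus L_{\sigma_s}\oplus
L_{\tau_1}\oplus\cdots\oplus L_{\tau_t}.
\end{equation}

The Dolbeault complex of $L_\chi$ is the space $A(\chi)$ of smooth
forms $\alpha$ of type $(0,*)$ on $\cD$ such that
$\gamma^*\alpha=\chi(\gamma)\alpha$ for all $\gamma\in\Gamma$. Let
$A_0(\chi)$ be the subcomplex of those forms whose coefficients in the
basis $d\bar w_I\wedge d\bar z_J$ depend only on $y=(y_1,\ldots,y_s)$.
Note that $A_0(\chi)\wedge A_0(\chi')\subset A_0(\chi\chi')$. The next
lemma is a version of the Fourier series method used by Otiman and
Toma \cite{OtT} to compute the Dolbeault cohomology of $X$ (see also
\cite{ADOS}).

\begin{lemma}\label{fourier}
For any character $\chi$ there is an acyclic subcomplex $A_1(\chi)$
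such that $A(\chi)=A_0(\chi)\oplus A_1(\chi)$.
\end{lemma}

\begin{proof}
If $v\in U-\{1\}$, then the elements of $(v-1)\cO_K$ are commutators
in $\Gamma$. Hence $\chi$ is trivial on $N\cO_K$ for some integer
$N\geq1$, and the coefficients of any $\alpha\in A(\chi)$ are periodic
in $(x,z)\in\R^s\times\C^t$ with respect to the lattice $N\cO_K$.
Their Fourier series have the form $\sum_\xi c_\xi(y)e_\xi$, where
$\xi$ runs over the fractional ideal dual to $N\cO_K$ for the trace
form, and
$$
e_\xi=\exp 2\pi\ii\Big(\sum_i\sigma_i(\xi)x_i+
\sum_j\big(\tau_j(\xi)z_j+\overline{\tau_j(\xi)z_j}\big)\Big).
$$
The projection onto the term $\xi=0$ commutes with $\Gamma$ and with
$\db$. It maps $A(\chi)$ onto $A_0(\chi)$, and we define $A_1(\chi)$
to be its kernel.

Let $D=\partial/\partial\bar z_1$ act on the coefficients of forms, so
that $De_\xi=2\pi\ii\overline{\tau_1(\xi)}\,e_\xi$. The non-zero
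elements of a fractional ideal have norm bounded away from zero.
Therefore, there is $C>0$ such that
$$
|\tau_1(\xi)|^2\geq C\,\|\xi\|^{2-d}\qquad\mbox{for }\xi\not=0,
$$
where $\|\xi\|$ is the largest modulus of a conjugate of $\xi$. The
functions $c_\xi$ and their derivatives decay faster than any power of
$\|\xi\|$, locally uniformly in $y$. So $D$ is invertible on smooth
periodic forms without term $\xi=0$.

Let $\iota$ be the contraction with $\partial/\partial\bar z_1$. Then
$\db\iota+\iota\db=D$, and $D$ commutes with $\db$ and $\iota$. For
$\gamma=(a,v)$ we have
$\iota\gamma^*=\overline{\tau_1(v)}\,\gamma^*\iota$ and
$D\gamma^*=\overline{\tau_1(v)}\,\gamma^*D$. Thus $\iota D^{-1}$
commutes with $\Gamma$, and it is a contracting homotopy of
$A_1(\chi)$.
\end{proof}

For $\alpha\in A_0(\chi)$, let $\Phi(\alpha)$ be the form obtained on
replacing each $d\bar w_i$ by $d\bar w_i-dw_i=-2\ii dy_i$. The map
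$\Phi$ is injective and commutes with $\Gamma$, and the component of
type $(0,*)$ of $\Phi(\alpha)$ is $\alpha$. Since
$\db f=\frac{\sqrt{-1}}{2}\sum_i\frac{\partial f}{\partial
y_i}\,d\bar w_i$ for a function $f(y)$, we also have
\begin{equation}\label{Phi}
\Phi(\db\alpha)=d\,\Phi(\alpha),\qquad\quad
\Phi(\alpha\wedge\beta)=\Phi(\alpha)\wedge\Phi(\beta).
\end{equation}
For $J\subset\{1,\ldots,t\}$ we put
$\bar\tau_J=\prod_{j\in J}\bar\tau_j$, with $\bar\tau_\emptyset=1$.

\begin{prop}\label{vanishing}
Let $\chi$ be a character of $U$ which is different from all the
$\bar\tau_J$. Then $H^q(X,L_\chi)=0$ for every $q$.
\end{prop}

\begin{proof}
By Lemma~\ref{fourier} it is enough to consider $A_0(\chi)$. This
complex is the direct sum over $J$ of the subcomplexes of forms
$\alpha_J\wedge d\bar z_J$, where $\alpha_J$ involves only the
differentials $d\bar w_i$. By \eqref{Phi}, the map
$\alpha_J\mapsto\Phi(\alpha_J)$ identifies such a subcomplex, up to a
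shift, with the de Rham complex of the real torus
$U\backslash\R_{>0}^s$ with values in the rank one local system of
character $\chi\bar\tau_J^{-1}$. A non-trivial rank one local system
on a torus has no cohomology.
\end{proof}

Recall that a holomorphic vector bundle $E$ of rank $r$ is
\emph{filtrable} if it has coherent subsheaves
$0=E_0\subset E_1\subset\cdots\subset E_r=E$ with $E_i$ of rank $i$.

\begin{thrm}\label{filtrable}
On an OT manifold $X$, any iterated extension of holomorphic line
bundles is flat. If $X$ has no subvariety of codimension two, then any
filtrable holomorphic vector bundle on $X$ is flat.
\end{thrm}

\begin{proof}
Let $E$ be an iterated extension of $L_{\chi_1},\ldots,L_{\chi_r}$. A
smooth splitting identifies $E$ with $\bigoplus_aL_{\chi_a}$, endowed
with an operator $\db+\alpha$. Here $\alpha$ is a strictly upper
triangular matrix of $(0,1)$-forms
$\alpha_{ab}\in A(\chi_a\chi_b^{-1})$ satisfying
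$\db\alpha+\alpha\wedge\alpha=0$.

Suppose that the entries with $b-a<m$ lie in the complexes $A_0$,
which is an empty condition for $m=1$. If $b-a=m$, then
$$
\db\alpha_{ab}=-\sum_{a<c<b}\alpha_{ac}\wedge\alpha_{cb}\in
A_0(\chi_a\chi_b^{-1}).
$$
So the component of $\alpha_{ab}$ in $A_1(\chi_a\chi_b^{-1})$ is
closed, and by Lemma~\ref{fourier} it equals $\db\beta_{ab}$ for some
$\beta_{ab}\in A_1(\chi_a\chi_b^{-1})$. Let $\beta$ be the matrix with
these entries for $b-a=m$, and zero elsewhere. The gauge
transformation $1-\beta$ changes $\alpha$ into $\alpha-\db\beta$ plus
a matrix supported in $b-a>m$. By induction we may therefore assume
that all the entries of $\alpha$ lie in the complexes $A_0$. Then
$d+\Phi(\alpha)$ is a connection on $E$ with $(0,1)$-part
$\db+\alpha$, and it is flat by \eqref{Phi}.

Now let $E$ be filtrable, and suppose that $X$ has no subvariety of
codimension two. We may take the subsheaves $E_i$ to be saturated,
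hence reflexive. Then $E_i/E_{i-1}=L\otimes\cI_Z$, where $L$ is a line
bundle and $\cI_Z$ is the ideal sheaf of a subspace $Z$ of codimension
at least two, and so at least three. Assume by induction that
$E_{i-1}$ is locally free. The condition on the codimension gives
$$
\sExt^1(L\otimes\cI_Z,E_{i-1})\cong\sExt^2(L\otimes\cO_Z,E_{i-1})=0.
$$
Thus $\cI_Z$ is locally a direct summand of $E_i$, so it is reflexive
and $Z$ is empty. Therefore $E$ is an iterated extension of line
bundles.
\end{proof}

\begin{rmrk}{\rm
By \cite{OVV}, an OT manifold has no proper subvarieties of positive
dimension if every element of $U-\{1\}$ generates $K$. So the second
part of Theorem~\ref{filtrable} applies, for instance, whenever the
degree of $K$ is a prime $d\geq5$.}
\end{rmrk}

\section{OT fourfolds of cubic type}\label{cubic-sect}

\noindent Let $k$ be a cubic field with one real embedding $\sigma$
and two complex embeddings $\tau,\bar\tau$. Let $K$ be a quadratic
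extension of $k$ such that the two extensions $\sigma_1,\sigma_2$ of
$\sigma$ are real. Then $s=t=2$, and we choose as $\tau_1,\tau_2$ the
two extensions of $\tau$. If $a\mapsto a'$ denotes the non-trivial
automorphism of $K$ over $k$, then $\sigma_2(a)=\sigma_1(a')$ and
$\tau_2(a)=\tau_1(a')$. In particular, $a\in k$ if and only if
$\sigma_1(a)=\sigma_2(a)$.

\begin{dfn}{\rm
With these choices, we say that the OT fourfold $X(K,U)$ is of
\emph{cubic type} if the group $U_0=U\cap k$ is non-trivial.}
\end{dfn}

Such groups $U$ exist for all $k$ and $K$ as above. Indeed, by
Dirichlet's theorem the unit groups of $k$ and $K$ have ranks $1$ and
$3$. So there are units $u\in k-\{1\}$ and $v\in K-k$ which are
positive under $\sigma_1$ and $\sigma_2$, and any two such units
generate an admissible group.

For the rest of the paper $X$ is of cubic type. The group $U_0$ is
infinite cyclic, and it is the kernel of
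$\log(\sigma_1/\sigma_2)\colon U\to\R$. The image of this homomorphism
is then an infinite cyclic group $\delta\Z$, so
$U=U_0\times\langle v_0\rangle$ for some $v_0\in U-k$. Since positive
units have norm one, we have
\begin{equation}\label{norms}
\sigma\,|\tau|^2=1\ \mbox{ on }U_0,\qquad\quad
\sigma_1\sigma_2\,|\tau_1\tau_2|^2=1\ \mbox{ on }U.
\end{equation}

\subsection{A family of disjoint surfaces}

Let $K^-=\{b\in K\mid b'=-b\}$, which is a one-dimensional vector
space over $k$. For $b\in K^-$ we consider the connected surface
$$
P_b=\{(w,z)\in\cD\mid w_1-w_2=\sigma_1(b),\ \ z_1-z_2=\tau_1(b)\},
$$
and we denote by $Y_b$ its image in $X$. The surface $Y_0$ is the
Inoue surface considered in \cite[Section~3]{OVV} for
$K=\Q(\sqrt[6]{2})$.

\begin{prop}\label{surfaces}
Each $Y_b$ is a compact connected complex submanifold of $X$. Any two
of these surfaces are equal or disjoint, and infinitely many of them
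are distinct. If $\chi$ is a character of $U$ such that
$\chi=\sigma\tau$ on $U_0$, then the normal bundle of $Y_b$ satisfies
$\det N_{Y_b}\cong L_\chi|_{Y_b}$ for every $b\in K^-$.
\end{prop}

\begin{proof}
The function $f=\log(y_1/y_2)$ vanishes on every $P_b$, because
$\sigma_1(b)$ is real. An element $(a,v)\in\Gamma$ changes $f$ by the
constant $\log(\sigma_1(v)/\sigma_2(v))\in\delta\Z$. Hence
$\gamma P_b$ can meet a surface $P_{\tilde b}$ only when $\gamma$
belongs to $\Gamma_0=\cO_K\rtimes U_0$. For $\gamma=(a,u)\in\Gamma_0$
we have
$$
\gamma P_b=P_{ub+a-a'}.
$$
It follows that any two translates of surfaces $P_b$, $P_{\tilde b}$
are equal or disjoint.

Let $M=\{a-a'\mid a\in\cO_K\}$. This is a $U_0$-invariant subgroup
which spans $K^-$ over $\Q$, and $(\sigma_1,\tau_1)$ maps it onto a
lattice of $\R\times\C$. Given $b$, choose $N\geq1$ with $Nb\in M$.
All the elements $ub+a-a'$ lie in $\frac1NM$, so the translates of
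$P_b$ under $\Gamma_0$ form a locally finite family in $\{f=0\}$. The
other translates are the images of these under the powers of
$(0,v_0)$, which move $\{f=0\}$ to the level sets $\{f=n\delta\}$,
$n\in\Z$. Thus the whole family is locally finite, and $Y_b$ is a
closed submanifold of $X$. It is the quotient of $P_b$ by its
stabilizer $\Gamma_b\subset\Gamma_0$.

Moreover, $Y_b=Y_{\tilde b}$ if and only if $b$ and $\tilde b$ define
the same $U_0$-orbit in $K^-/M$. This group is infinite, while each
orbit is contained in a finite subgroup $\frac1NM/M$. So there are
infinitely many distinct surfaces.

Finally, $P_b$ is defined by the functions
$\ell_1=w_1-w_2-\sigma_1(b)$ and $\ell_2=z_1-z_2-\tau_1(b)$. An
element $(a,u)\in\Gamma_b$ multiplies them by $\sigma(u)$ and
$\tau(u)$, respectively. Therefore $d\ell_1\wedge d\ell_2$ is a
nowhere vanishing holomorphic section of
$\det N_{Y_b}^*\otimes L_\chi$.
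\end{proof}

\subsection{Invariant forms and hypersurfaces}

Since $U$ is admissible, there are unique real numbers $a_{ji}$ such
that $|\tau_j|^{-2}=\sigma_1^{a_{j1}}\sigma_2^{a_{j2}}$ on $U$, for
$j=1,2$. From \eqref{norms} we get
\begin{equation}\label{exponents}
a_{j1}+a_{j2}=1,\qquad\quad a_{1i}+a_{2i}=1.
\end{equation}
The forms
$$
\theta_i=\frac{dx_i}{y_i},\qquad
\omega_i=d\theta_i=\frac{dx_i\wedge dy_i}{y_i^2},\qquad
\eta_j=y_1^{a_{j1}}y_2^{a_{j2}}\,\ii dz_j\wedge d\bar z_j
$$
are $\Gamma$-invariant, and $\omega_i$, $\eta_j$ are semipositive of
type $(1,1)$.

The next statement follows from the theorem of Battisti and Oeljeklaus
\cite{BO} quoted in the introduction. In our case the method of exact
semipositive forms of \cite{OV} gives a short proof, which we include.

\begin{lemma}\label{no-zeros}
Let $X'\to X$ be a connected finite unramified cover. A holomorphic
section of a line bundle on $X'$ which vanishes at some point is
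identically zero.
\end{lemma}

\begin{proof}
Otherwise its zero set projects onto a hypersurface $S$ of $X$. We
have
$$
d(\theta_1\wedge\omega_2\wedge\eta_j)=
(1-a_{j1})\,\omega_1\wedge\omega_2\wedge\eta_j,\qquad
d(\theta_2\wedge\omega_1\wedge\eta_j)=
(1-a_{j2})\,\omega_1\wedge\omega_2\wedge\eta_j.
$$
By \eqref{exponents} the two coefficients are not both zero, so the
semipositive form $\omega_1\wedge\omega_2\wedge\eta_j$ is exact for
$j=1,2$. Its integral over $S$ is zero, and hence it vanishes on the
regular part of $S$. This means that $\partial/\partial z_1$ and
$\partial/\partial z_2$ are tangent to $S$. The preimage of $S$ in
$\cD$ is then $C\times\C^2$, where $C\subset\HH^2$ is a closed complex
curve invariant under the translations by
$(\sigma_1,\sigma_2)(\cO_K)$.

This group of translations is dense in $\R^2$. In fact, a unitary
character of $\R^2$ which is trivial on it is of the form $e_\xi$ with
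$\xi\in K$ and $\tau_1(\xi)=0$, so that $\xi=0$. Therefore both
$\partial/\partial x_1$ and $\partial/\partial x_2$ are tangent to
$C$, which is impossible for a complex curve.
\end{proof}

\section{Vector bundles without holomorphic
connections}\label{bundles-sect}

\noindent We now apply the construction of Serre to the surfaces of
Proposition~\ref{surfaces}. By \eqref{norms} we have
$\sigma\tau=\bar\tau^{-1}$ on $U_0$. We consider the characters $\chi$
of $U$ such that
\begin{equation}\label{chi}
\chi|_{U_0}=\sigma\tau,\qquad\quad \chi\not=\bar\tau_1^{-1},\qquad
\chi\not=\bar\tau_2^{-1}.
\end{equation}
They are determined by the number $\chi(v_0)\in\C^*$, which is
arbitrary except for at most two values.

\subsection{Bundles of rank two}

\begin{thrm}\label{main}
Let $X$ be an OT fourfold of cubic type, $Y$ the union of $m\geq1$
distinct surfaces $Y_b$, and $L=L_\chi$ with $\chi$ satisfying
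\eqref{chi}. For each $c\in(\C^*)^m$ there is a rank two holomorphic
vector bundle $E_c$ fitting in an exact sequence
\begin{equation}\label{serre}
0\longrightarrow\cO_X\stackrel{\psi}{\longrightarrow}E_c
\longrightarrow L\otimes\cI_Y\longrightarrow0,
\end{equation}
and $E_c\cong E_{\tilde c}$ if and only if $c$ and $\tilde c$ are
proportional. For any connected finite unramified cover
$p\colon X'\to X$ the following hold:
\begin{enumerate}
\item[{\rm (a)}] The bundle $p^*E_c$ admits no holomorphic connection.
\item[{\rm (b)}] Every coherent subsheaf of rank one of $p^*E_c$ is
contained in the subsheaf generated by $p^*\psi$, and its double dual
is trivial.
\end{enumerate}
\end{thrm}

\begin{proof}
On $U_0$ the character $\chi^{-1}$ equals $\bar\tau$, which differs
there from $1$ and from $\bar\tau^2$ because $|\tau|\not\equiv1$.
Together with \eqref{chi}, this shows that $\chi^{-1}$ is none of the
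four characters $\bar\tau_J$. By Proposition~\ref{vanishing} we get
$H^q(X,L^{-1})=0$ for all $q$.

Since $Y$ is smooth of codimension two, we have
$\mathcal{H}om(L\otimes\cI_Y,\cO_X)=L^{-1}$ and
$\sExt^1(L\otimes\cI_Y,\cO_X)=\det N_Y\otimes L^{-1}$. The last sheaf
is isomorphic to $\cO_Y$ by Proposition~\ref{surfaces}. The
local-to-global spectral sequence gives the exact sequence
$$
H^1(X,L^{-1})\longrightarrow{\rm Ext}^1(L\otimes\cI_Y,\cO_X)
\longrightarrow H^0(Y,\cO_Y)\longrightarrow H^2(X,L^{-1}),
$$
and therefore ${\rm Ext}^1(L\otimes\cI_Y,\cO_X)\cong\C^m$. Let $E_c$
be the extension defined by $c\in(\C^*)^m$. Its class generates the
sheaf $\sExt^1$ at every point of $Y$, so near such a point
\eqref{serre} is isomorphic to the Koszul resolution of $\cI_Y$ (see
\cite[Chapter~I, \S5]{OSS}). Hence $E_c$ is locally free with
$\det E_c\cong L$, and near a point of $Y$ we can write
\begin{equation}\label{local}
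\psi=\zeta_1\varepsilon_1+\zeta_2\varepsilon_2,
\end{equation}
where $\{\varepsilon_1,\varepsilon_2\}$ is a holomorphic frame and
$\zeta_1,\zeta_2$ are two local coordinates defining $Y$.

To prove (a) and (b) we use the same symbols for the pull-backs to
$X'$. Suppose that $\nabla$ is a holomorphic connection on $E_c$. Then
$\psi\wedge\nabla\psi$ is a holomorphic section of
$\Omega^1_{X'}\otimes L$ which vanishes along $Y$. By \eqref{split}
this bundle is a direct sum of line bundles, so
$\psi\wedge\nabla\psi=0$ by Lemma~\ref{no-zeros}. On the other hand,
\eqref{local} gives
$$
\psi\wedge\nabla\psi\equiv(\zeta_1\,d\zeta_2-\zeta_2\,d\zeta_1)\otimes
(\varepsilon_1\wedge\varepsilon_2)\quad\mbox{modulo }\cI_Y^2,
$$
which is not zero. This contradiction proves (a).

Let $\cF\subset E_c$ have rank one. Its double dual $\cF^{**}$ is a
line bundle, and the inclusion extends to a map $\cF^{**}\to E_c$. The
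composition with $E_c\to L\otimes\cI_Y$ is a section of a line bundle
which vanishes along $Y$, so it is zero by Lemma~\ref{no-zeros}. Thus
we obtain a non-zero map $\cF^{**}\to\cO_{X'}$, and by the same lemma
it is an isomorphism. This proves (b).

Finally, by (b) any isomorphism $E_c\to E_{\tilde c}$ is compatible
with the sequences \eqref{serre}. The automorphisms of $\cO_X$ and of
$L\otimes\cI_Y$ are the non-zero scalars, so such an isomorphism
exists exactly when the two extension classes are proportional.
\end{proof}

Since flat connections compatible with the holomorphic structure are
holomorphic, Theorem~\ref{main} answers the question of Ornea and
Verbitsky in the negative. It also shows that the hypothesis on
subvarieties cannot be removed from Theorem~\ref{filtrable}.

\subsection{Stability and Chern classes}

Let $F$ be the fundamental form of a Gauduchon metric on $X$, that is,
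$\partial\db F^3=0$. The degree of a line bundle is the integral of
$c_1\wedge F^3$, where $c_1$ is the first Chern form of any Hermitian
metric on it, and slope stability is defined from the degree as usual
\cite{LT}. We put
$$
d_i(F)=\int_X\omega_i\wedge F^3>0,\qquad i=1,2.
$$

There are invariant Gauduchon metrics with $d_1(F)\not=d_2(F)$. In
fact, let
\begin{equation}\label{metrics}
F=\lambda_1\,\omega_1+\lambda_2\,\omega_2+\eta_1+\eta_2,\qquad
\lambda_1,\lambda_2>0.
\end{equation}
Then $F^3$ is a linear combination, with constant coefficients, of the
closed forms $\omega_1\wedge\omega_2\wedge\eta_j$ and of the forms
$\omega_i\wedge\eta_1\wedge\eta_2$. By \eqref{exponents}, the form
$\omega_i\wedge\eta_1\wedge\eta_2$ is the product of the pluriharmonic
function $y_{3-i}$ and a closed $(3,3)$-form. So $F$ is Gauduchon, and
$d_1(F)/d_2(F)=\lambda_2/\lambda_1$.

\begin{thrm}\label{stable}
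Let $F$ be a Gauduchon metric on $X$ with $d_1(F)\not=d_2(F)$. There
is a character $\chi$ satisfying \eqref{chi} such that, for all $Y$
and $c$, the bundle $E_c$ is stable with respect to $F$. Moreover, the
restricted holonomy group of its Hermitian--Einstein connection
contains ${\rm SU}(2)$.
\end{thrm}

\begin{proof}
By Theorem~\ref{main}~(b), every rank one subsheaf of $E_c$ has degree
zero. Hence $E_c$ is stable if and only if $\deg L_\chi>0$.

Write $|\chi|=\sigma_1^{\alpha_1}\sigma_2^{\alpha_2}$ with
$\alpha_1,\alpha_2\in\R$. Then
$|g|^2y_1^{-2\alpha_1}y_2^{-2\alpha_2}$ defines a Hermitian metric on
$L_\chi$. Since $\ii\partial\db\log y_i=-\frac12\omega_i$, its first
Chern form is $-\frac1{2\pi}(\alpha_1\omega_1+\alpha_2\omega_2)$, and
$$
\deg L_\chi=-\frac1{2\pi}\big(\alpha_1\,d_1(F)+\alpha_2\,d_2(F)\big).
$$
By \eqref{norms} we have $|\sigma\tau|=\sigma^{1/2}$ on $U_0$, so
\eqref{chi} imposes $\alpha_1+\alpha_2=\frac12$. As $\chi(v_0)$
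varies, $\alpha_1$ takes every real value. Since $d_1(F)\not=d_2(F)$,
we can choose $\chi$ with $\deg L_\chi>0$.

By the theorem of Li and Yau \cite{LY}, the stable bundle $E_c$ has a
Hermitian--Einstein metric. Let $\mathfrak h\subset\mathfrak u(2)$ be
the holonomy algebra of its Chern connection. Suppose that
$\mathfrak h$ consists of scalars. Then the curvature is half its
trace times the identity, so the Atiyah class of $E_c$ is half that of
$L_\chi$ times the identity, and it vanishes. By \cite{At} the bundle
$E_c$ would have a holomorphic connection, contrary to
Theorem~\ref{main}~(a). Suppose next that $\mathfrak h$ is abelian but
does not consist of scalars. Its two eigenlines are permuted by the
holonomy group. So on a cover of degree at most two the bundle is a
sum of two parallel, hence holomorphic, line subbundles, contrary to
Theorem~\ref{main}~(b). Therefore $\mathfrak h$ is not abelian, and it
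contains $\mathfrak{su}(2)$.
\end{proof}

\begin{cor}\label{all-ranks}
Let $X$ be an OT fourfold of cubic type and $F$ a Gauduchon metric
with $d_1(F)\not=d_2(F)$. For every $r\geq2$ there is a holomorphic
vector bundle of rank $r$ on $X$ whose pull-back to any connected
finite unramified cover is stable and admits no holomorphic
connection.
\end{cor}

\begin{proof}
Take ${\rm Sym}^{r-1}E_c$, with $E_c$ as in Theorem~\ref{stable}. On
any finite cover it has a Hermitian--Einstein connection with
irreducible holonomy. A Hermitian--Einstein bundle is a parallel
direct sum of stable bundles \cite{LT}, so it is stable. Its Atiyah
class is the image of that of $E_c$ under the natural map
${\rm End}\,E_c\to{\rm End}({\rm Sym}^{r-1}E_c)$. This map is induced
by an injection of ${\rm GL}(2,\C)$-modules, and so it has a
holomorphic left inverse. By Theorem~\ref{main}~(a) and \cite{At}, the
Atiyah class does not vanish on any finite cover.
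\end{proof}

The real first Chern class of $E_c$ is zero, because $\det E_c$ is
flat. The next result shows that the second one usually vanishes too,
in which case the non-flatness of $E_c$ is not detected by real
characteristic classes.

\begin{prop}\label{chern}
The class $c_2(E_c)\in H^4(X,\R)$ is non-zero if and only if
$\sigma_1|\tau_j|^2=1$ on $U$ for $j=1$ or for $j=2$.
\end{prop}

\begin{proof}
By \eqref{local}, the class $c_2(E_c)$ is Poincar\'e dual to $Y$.
Istrati and Otiman proved in \cite{IO} that $H^*(X,\C)$ is spanned by
the classes of those exterior monomials in $dy_i/y_i$, $dx_i$, $dz_j$,
$d\bar z_j$ which are $U$-invariant. On $P_b$ we have
$dy_1/y_1=dy_2/y_2$, $dx_1=dx_2$ and $dz_1=dz_2$. So an invariant
monomial of degree four can have non-zero restriction to $Y$ only if
it is, up to sign,
$$
\frac{dy_h}{y_h}\wedge dx_i\wedge dz_j\wedge d\bar z_l,\qquad
\mbox{with }\ \sigma_i\tau_j\bar\tau_l=1\ \mbox{ on }U.
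$$
If $j\not=l$, then taking moduli and using \eqref{norms} we would get
$\sigma_1=\sigma_2$ on $U$, which is false. Hence
$\sigma_i|\tau_j|^2=1$ on $U$. By \eqref{norms} again, the relation
$\sigma_2|\tau_j|^2=1$ is equivalent to $\sigma_1|\tau_{3-j}|^2=1$.
This proves that the condition is necessary.

Conversely, if $\sigma_1|\tau_j|^2=1$ on $U$, then
$y_1\,\omega_1\wedge\ii dz_j\wedge d\bar z_j$ is a closed form on $X$
which restricts to a positive volume form on each component of $Y$.
\end{proof}

\begin{rmrk}{\rm
The group $U$ of a fourfold of cubic type generates the field $K$, so
$X$ is of simple type in the sense of \cite{OT}. Such manifolds are
rigid \cite{APV}. Thus, unlike what happens for complex tori, the
non-flat bundles cannot be made to disappear by a small deformation of
the complex structure.}
\end{rmrk}

\subsection{Two examples}\label{explicit}

Let $K=\Q(\vartheta)$ with $\vartheta^6=2$, and let
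$k=\Q(\vartheta^2)$. We put $\rho=\sqrt[6]{2}$ and
$$
\sigma_1(\vartheta)=\rho,\qquad \sigma_2(\vartheta)=-\rho,\qquad
\tau_1(\vartheta)=\rho\,e^{\pi\sqrt{-1}/3},\qquad
\tau_2(\vartheta)=-\rho\,e^{\pi\sqrt{-1}/3}.
$$
The elements $\vartheta-1$, $\vartheta^2-1$ and $\vartheta^3-1$ are
units, since they divide $\vartheta^6-1=1$. The unit
$u=\vartheta^2-1\in k$ is positive under $\sigma$.

Consider first $U=\langle u,(\vartheta-1)^2\rangle$, which gives a
fourfold as in \cite[Section~3]{OVV}. The values of
$\sigma_1|\tau_1|^2$ and $\sigma_1|\tau_2|^2$ at $(\vartheta-1)^2$ are
the squares of
$$
(\rho-1)(\rho^2-\rho+1)\qquad\mbox{and}\qquad
(\rho-1)(\rho^2+\rho+1)=\sqrt2-1,
$$
and both numbers lie in $(0,1)$. By Proposition~\ref{chern}, all the
real Chern classes of the bundles $E_c$ vanish. For any metric
\eqref{metrics} with $\lambda_1\not=\lambda_2$, Theorems~\ref{main}
and~\ref{stable} then give families, depending on arbitrarily many
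parameters, of non-flat stable bundles with the same determinant and
with vanishing real Chern classes.

Next consider $U=\langle u,v\rangle$, where
$v=(\vartheta-1)^3/(\vartheta^3-1)$. We have
$$
0<\sigma_1(v)=\frac{(\rho-1)^2}{\rho^2+\rho+1}<1<
\frac{(\rho+1)^2}{\rho^2-\rho+1}=\sigma_2(v),
$$
so $U$ is admissible. The embeddings $\sigma_1,\tau_2,\bar\tau_2$ are
the three which send $\vartheta^3$ to $\sqrt2$. Hence
$\sigma_1|\tau_2|^2$ is the norm from $K$ to $\Q(\sqrt2)$, and it
equals $1$ at both $u$ and $v$. By Proposition~\ref{chern}, on this
fourfold $c_2(E_c)\not=0$ in $H^4(X,\R)$, so the smooth bundle
underlying $E_c$ carries no flat connection at all.

\end{document}
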